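# One simulator and one coin: a short proof that semantic security equals mutual-information security

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellare, Tessaro and Vardy proved that semantic, distinguishing and mutual-information security are equivalent for the wiretap channel. We prove all four of their inequalities in one page, from the definitions, for every encryption function and every adversary channel. Both upper bounds come from one simulator, which picks a uniformly random ciphertext and encrypts the message most likely to produce it. Both lower bounds come from one fair coin. In the hard direction we get $(c+1)\varepsilon$ in place of $2\varepsilon\lg(2^c/\varepsilon)$, where $c$ is the ciphertext length and $\varepsilon$ is the distinguishing advantage.

## 1. The theorem

Write $\lg=\log_2$ and $a_+=\max(a,0)$, and use the convention $0\lg 0=0\lg\infty=0$.

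An encryption function maps a message $x\in\{0,1\}^m$ to a ciphertext $y\in\{0,1\}^c$ with probability $E(y|x)$, where $c\ge1$. The adversary's channel maps $y$ to $z\in\{0,1\}^d$ with probability $W(z|y)$. So on message $x$ the adversary's view has distribution

$$P_x(z)=\sum_y E(y|x)\,W(z|y).$$

We assume nothing about $E$ or $W$, and no relation among $m$, $c$ and $d$.

For a random message $M$, let $Z$ be the resulting view. The distinguishing, mutual-information and semantic advantages of [1] are

$$\varepsilon=\max_{x,x'}\ \frac12\sum_z|P_x(z)-P_{x'}(z)|=\max_{x,x'}\sum_z\big(P_x(z)-P_{x'}(z)\big)_+,$$

$$\mathrm{mis}=\max_M I(M;Z),$$

$$\mathrm{ss}=\sup_{M,f}\Big(\sup_A\Pr[A(Z)=f(M)]-\sup_S\Pr[S=f(M)]\Big).$$

The function $f$, the adversary $A$ and the simulator $S$ may be randomized, with independent coins. They are computationally unbounded. The simulator receives only the message length.

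The equivalence theorem of Bellare, Tessaro and Vardy [1, Theorems 4.1, 4.5 and 4.9] states that

$$\mathrm{ss}\le\varepsilon\le2\,\mathrm{ss},\qquad \varepsilon\le\sqrt{2\,\mathrm{mis}},\qquad \mathrm{mis}\le2\varepsilon\lg\frac{2^c}{\varepsilon}. \tag{BTV}$$

We prove the following.

> **Theorem.** For every encryption function and every adversary channel,
> $$\frac{\varepsilon}{2}\le\mathrm{ss}\le\varepsilon
> \qquad\text{and}\qquad
> \frac{\varepsilon^2}{2\ln2}\le\mathrm{mis}\le(c+1)\,\varepsilon .$$

This implies (BTV), because $\ln2<1$ and $c+1\le2c\le2\lg(2^c/\varepsilon)$. In particular, if $c$ is polynomial in a security parameter, then one of the three advantages is negligible exactly when all three are.

## 2. Previous proofs and what is new

**The easy directions.** The relation between $\mathrm{ss}$ and $\varepsilon$ adapts the argument of Goldwasser and Micali [2]. In [1], the lower bound on $\mathrm{mis}$ comes from Pinsker's inequality and a computation for two-point distributions. Its sharp form is a standard fact about binary hypothesis testing; see Fuchs and van de Graaf [3] and Cuff and Yu [4, Lemma 2].

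**The hard direction.** Most of the work lies in the upper bound on $\mathrm{mis}$. The known approaches are as follows.

- *Continuity of the output entropy.* The proof in [1] imports a scalar inequality for $-t\lg t$. From it, a rescaling argument gives a continuity lemma for entropy, which is then combined with a lemma on mixtures and a monotonicity step. The continuity lemma is applied to the adversary's view, so the proof as written needs that view to take at most $2^c$ values. In general it gives $d$ in place of $c$. The 2026 extension by Boche, Cai, Chen and Geitz [5, Lemma 1] follows essentially the proof in [1].

- *Continuity on the message side.* Ling, Luzzi, Belfiore and Stehlé [6, Proposition 1] use a lemma of Csiszár [7] to get a bound of order $\varepsilon\lg(2^m/\varepsilon)$. Cuff and Yu [4, Lemma 3] get $2h(\varepsilon)+2\varepsilon\lg\min(2^d,2^m+1)$, where $h$ is the binary entropy.

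- *Divergence inequalities.* Audenaert [8] proved $I(M;Z)\le\varepsilon H(M)$, even for quantum outputs. The classical case also follows from the contraction theorem of Cohen et al. [9], or from the reverse Pinsker inequality of Verdú [10, Theorem 7]. Binette [11] gave a short convexity proof of the latter. This approach gives the sharp bound $\mathrm{mis}\le m\varepsilon$.

All of these arguments count messages or channel outputs, whereas (BTV) counts ciphertexts. The shortest route to the full statement that I can assemble from known results has two stages. First prove $I(M;Z)\le\varepsilon H(M)$. Then use a Carathéodory-type argument (cf. [12, §4.5]) to show that some optimal $M$ takes at most $2^c$ values. That route gives the slightly better bound $c\varepsilon$.

**What is new.** We use one explicit distribution $R$, independent of the message distribution, with two properties:

- every $P_x$ is within distance $\varepsilon$ of $R$;
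- every $P_x$ is at most $2^cR$ pointwise.

Each property takes one line. The first gives semantic security, and the two together give mutual-information security.

Compared with [1, 4, 6], this removes entropy continuity altogether. Compared with the two-stage route, it keeps only the scalar convexity inequality behind the first stage. It needs no optimal message distribution and no support reduction. To my knowledge, this simulator and the resulting proof are new.

The other steps are known, and we prove them where they are used. Inequality (3) is the convexity argument of [11] for Verdú's bound. Inequality (4) is the usual variational bound on mutual information. The coin argument is the standard one for binary testing.

The construction of $R$ is related to Shtarkov's normalized maximum likelihood [13]. Shtarkov normalizes the pointwise maximum of a family of distributions, and the result may be far from every member of the family. We instead average the members that attain the maxima, so $R$ stays in the convex hull of the family.

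## 3. Proof

### 3.1 Upper bounds: one simulator

For each ciphertext $y$, choose a message $x_y$ that maximizes $E(y|x)$ over $x$. Put

$$R=2^{-c}\sum_y P_{x_y}.$$

Fix any message $x$. Since $a\mapsto a_+$ is convex,

$$\sum_z\big(P_x(z)-R(z)\big)_+\ \le\ 2^{-c}\sum_y\sum_z\big(P_x(z)-P_{x_y}(z)\big)_+\ \le\ \varepsilon. \tag{1}$$

Also, for every $z$,

$$P_x(z)\ \le\ \sum_yE(y|x_y)\,W(z|y)\ \le\ \sum_yP_{x_y}(z)\ =\ 2^cR(z). \tag{2}$$

The first step of (2) is the choice of $x_y$. The second holds because $E(y|x_y)W(z|y)$ is one term of the sum defining $P_{x_y}(z)$. By (2), outputs with $R(z)=0$ never occur, so we discard them.

Now let $M$ have any distribution $p$.

**Proof that $\mathrm{ss}\le\varepsilon$.** Given $f$ and $A$, let $S$ run $A$ on a sample from $R$. By (1),

$$\Pr[A(Z)=f(M)]-\Pr[S=f(M)]=\sum_{x,z}p(x)\big(P_x(z)-R(z)\big)\Pr[A(z)=f(x)]\le\varepsilon .$$

**Proof that $\mathrm{mis}\le(c+1)\varepsilon$.** We use the inequality

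$$t\lg t\le(c+1)(t-1)_+\qquad(0\le t\le2^c). \tag{3}$$

For $t\le1$ the left side is nonpositive. On $[1,2^c]$ the left side is convex and the right side is affine, so it suffices to check the endpoints. At $t=1$ both sides vanish. At $t=2^c$ the inequality reads $c+1\le2^c$, which holds.

Let $Q=\sum_xp(x)P_x$ be the distribution of $Z$. From $\ln u\le u-1$ we get $\sum_zQ(z)\lg\frac{R(z)}{Q(z)}\le0$. Hence

$$I(M;Z)=\sum_{x,z}p(x)P_x(z)\lg\frac{P_x(z)}{Q(z)}\ \le\ \sum_{x,z}p(x)P_x(z)\lg\frac{P_x(z)}{R(z)}. \tag{4}$$

By (2), we may apply (3) with $t=P_x(z)/R(z)$. Multiplying by $p(x)R(z)$, summing, and using (1) gives

$$I(M;Z)\le(c+1)\sum_{x,z}p(x)\big(P_x(z)-R(z)\big)_+\le(c+1)\,\varepsilon .$$

### 3.2 Lower bounds: one coin

Both advantages are nonnegative, so assume $\varepsilon>0$. Let $M$ be uniform on two messages $a,b$ that attain $\varepsilon$. Given $Z=z$, the two posterior probabilities are $(1\pm\theta(z))/2$, where

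$$\theta(z)=\frac{|P_a(z)-P_b(z)|}{P_a(z)+P_b(z)}.$$

Since $Z$ has distribution $(P_a+P_b)/2$, we have $\mathbb E\,\theta(Z)=\varepsilon$.

**Proof that $\mathrm{ss}\ge\varepsilon/2$.** Take $f$ to be the identity. Guessing the likelier message succeeds with probability $\mathbb E\,(1+\theta(Z))/2=(1+\varepsilon)/2$. A simulator succeeds with probability at most $1/2$.

**Proof that $\mathrm{mis}\ge\varepsilon^2/(2\ln2)$.** Seeing $z$ lowers the entropy of $M$ by $\varphi(\theta(z))$, where

$$\varphi(t)=\tfrac12\big[(1+t)\lg(1+t)+(1-t)\lg(1-t)\big].$$

We have $\varphi(0)=\varphi'(0)=0$, and $\varphi''(t)=1/((1-t^2)\ln2)\ge1/\ln2$ on $[0,1)$. So $\varphi(t)\ge t^2/(2\ln2)$ on $[0,1]$, and

$$I(M;Z)=\mathbb E\,\varphi(\theta(Z))\ \ge\ \frac{\mathbb E[\theta(Z)^2]}{2\ln2}\ \ge\ \frac{(\mathbb E\,\theta(Z))^2}{2\ln2}=\frac{\varepsilon^2}{2\ln2}.$$

This completes the proof of the theorem. $\qquad\blacksquare$

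## 4. Remarks

The proof above does not depend on these remarks.

**Little is lost in the constants.** Two standard examples show this (cf. [4]).

- Let $m=c$ and $y=x$. Let the channel reveal $y$ with probability $\varepsilon$, and output a separate erasure symbol otherwise. The distinguishing advantage is $\varepsilon$ and $I(M;Z)=\varepsilon H(M)$, so $\mathrm{mis}=c\varepsilon$. Thus $c+1$ cannot be replaced by anything smaller than $c$. Taking $\varepsilon=1/c$ also shows that the asymptotic equivalence needs some condition relating $c$ to $\varepsilon$, as it does in [1].

- Send one bit through a binary symmetric channel with crossover probability $(1-\varepsilon)/2$. The distinguishing advantage is $\varepsilon$, and $\mathrm{mis}=\varphi(\varepsilon)=\varepsilon^2/(2\ln2)+O(\varepsilon^4)$. So the constant $1/(2\ln2)$ is optimal.

**The same proof gives the bounds in $d$ and $m$.** Regard $x\mapsto z$ as the encryption function, followed by the identity channel. The theorem then gives $\mathrm{mis}\le(d+1)\varepsilon$.

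For the bound in $m\ge1$, put $K=2^m$ and let $R$ be the average of all $K$ distributions $P_x$. Then $P_x\le KR$. The bound in (1) improves to $(1-1/K)\varepsilon$, because one term of the average vanishes. On $[0,K]$, inequality (3) holds with the exact chord slope $K\lg K/(K-1)$ in place of $c+1$. Multiplying these two quantities recovers the sharp bound $\mathrm{mis}\le m\varepsilon$ of [8].

**Arbitrary output spaces.** The proof applies to any measurable output space, including that of a Gaussian channel. Take densities with respect to the finite measure $\sum_yW(\cdot|y)$, and replace the sums over $z$ by integrals.
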